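\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{{\sc Fact}}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\U{\mathsf{U}}
\def\SU{\mathsf{SU}}
\def\SO{\mathsf{SO}}
\def\SL{\mathsf{SL}}
\def\GL{\mathsf{GL}}
\def\End{\mathsf{End}}
\def\Hom{\mathsf{Hom}}
\def\Mink{\mathsf{Mink}}
\def\dS{\mathsf{dS}}
\def\AdS{\mathsf{AdS}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\s{\mathfrak{s}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\m{\mathfrak{m}}
\def\z{\mathfrak{z}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fu{\mathfrak{u}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\fsl{\mathfrak{sl}}
\def\gl{\mathfrak{gl}}
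\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Homogeneous Hermite-Lorentz spaces]
{Short proofs for homogeneous Hermite-Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Ahmed and Zeghib classified the homogeneous almost complex
Hermite-Lorentz spaces of complex dimension at least four which have
irreducible isotropy, or a non-proper transitive simple group. We give short
proofs of both theorems, using only textbook Lie theory and differential
geometry.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsubsection*{Hermite-Lorentz structures}
A Hermitian form on a complex vector space is {\bf Hermite-Lorentz} if it reads
$-|z_0|^2+|z_1|^2+\dots+|z_n|^2$ in some basis. A Hermite-Lorentz metric on an
almost complex manifold $(M,J)$ is a pseudo-Riemannian metric $g$ which is the
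real part of such a form on each tangent space. It is {\bf K\"ahler-Lorentz} if
$J$ is parallel for the Levi-Civita connection $\nabla$, or equivalently if $J$
is integrable and $\omega=g(\cdot,J\cdot)$ is closed.

\subsection{Examples}\label{examples}
The flat model is $\Mink_{n+1}(\C)=\C^{1,n}$, where the first exponent counts
negative signs. The four curved models are spaces of definite subspaces $P$.

\medskip
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Model & Points $P$ & Transitive group $S$\\ \hline
$\dS_{n+1}(\C)$ & positive complex lines in $\C^{1,n+1}$ & $\SU(1,n+1)$\\
$\AdS_{n+1}(\C)$ & negative complex lines in $\C^{2,n}$ & $\SU(2,n)$\\
$\C\dS_{n+1}$ & oriented positive planes in $\R^{1,n+2}$ & $\SO^0(1,n+2)$\\
$\C\AdS_{n+1}$ & oriented negative planes in $\R^{3,n}$ & $\SO^0(3,n)$\\ \hline
\end{tabular}
\end{center}
\medskip

\subsubsection*{Isotropy and curvature}
These are symmetric spaces, the symmetry at $P$ being induced by the reflection
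in $P$. The tangent space at $P$ is $\Hom(P,P^\perp)$, and $P^\perp$ has
signature $(1,n)$. The complex structure comes from that of $P$, an oriented
definite plane being regarded as a complex line. The isotropy algebra thus acts
as $\su(1,n)\oplus\R J$ in the first two rows, and as $\so(1,n)\oplus\R J$ in the
last two.

Let $B$ be the Killing form of $S$. The K\"ahler-Lorentz metric is induced by
$-B$ if $P$ is positive and by $B$ if $P$ is negative. The Ricci tensor of a
symmetric space is $-B/2$, so the scalar curvature has the sign of $P$.

\subsubsection*{Topology}
Shrink to zero the coordinates whose sign is opposite to that of $P$. This
deforms the four models onto $\mathbb P^n(\C)$, $\mathbb P^1(\C)$, and the
Grassmannians of oriented planes in $\R^{n+2}$ and $\R^3$, respectively. Hence
all the models are simply connected.

\section{Results}

\subsubsection*{Conventions}
Throughout, $(M,J,g)$ is a connected almost complex Hermite-Lorentz manifold
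with
\[
\dim_\C M=n+1>3,
\]
and $G$ is a second countable Lie group acting transitively on $M$ and
preserving $J$ and $g$. We fix $p\in M$, and denote by $H$ its stabilizer and by
$\rho$ the isotropy representation on $T_pM$. The group $H$ need not be
connected. Irreducible always means $\C$-irreducible.

\subsubsection*{Objective}
We reprove the two theorems of Ben Ahmed and Zeghib
\cite[Theorems 2.1 and 2.2]{BZ}, in a slightly more precise form. No result of
their article is assumed.

\subsection{Irreducible isotropy}

\begin{theorem}\label{irreducible}
If $\rho(H)$ is irreducible, then $M$ is a globally symmetric K\"ahler-Lorentz
space. Up to a positive constant factor in the metric, it is holomorphically
isometric to
\[
\dS_{n+1}(\C),\quad \AdS_{n+1}(\C),\quad \C\dS_{n+1},\quad \C\AdS_{n+1}
\quad\text{or}\quad \Mink_{n+1}(\C)/\Lambda,
\]
where $\Lambda$ is a discrete group of translations. If $G$ is connected, or has
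finitely many components, then $\Lambda=0$.
\end{theorem}

\subsection{Actions of simple Lie groups}

\begin{theorem}\label{nonproper}
Suppose that $G$ is a connected simple Lie group with finite center, locally
isomorphic to none of $\SL_2(\R)$, $\SL_2(\C)$, $\SL_3(\R)$, and that its action
is not proper. Then $\rho(H)$ is irreducible and, up to a positive constant
factor in the metric, $M$ is holomorphically isometric to one of the four curved
models.
\end{theorem}

\subsection{Some comments}

\subsubsection{Covers}
The conclusions of \cite{BZ} are stated up to a cyclic cover. The statements
above show that no cover is needed.

\subsubsection{Connectedness of $G$}
The group $\Lambda$ does not appear in \cite{BZ}, where $G$ is to be understood
as connected (the result is quoted in this way in \cite{CM1}). For general $G$
it does occur. Take the torus $\C^{1,n}/\Z[i]^{n+1}$, with its translations and
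the linear group $\U(1,n;\Z[i])$. This linear group contains the sign changes of
the coordinates and the reflections in the unit vectors $e_0+e_a+e_b$, $0<a<b$,
so it is irreducible.

\subsubsection{Dimension three}
Theorem \ref{irreducible} fails in complex dimension $3$. That case was settled
by Kadi, Guediri and Zeghib \cite{KGZ}, who rely on \cite{BZ} in higher
dimensions.

\subsection{About the proof}

\subsubsection{Theorem \ref{irreducible}}
We keep the starting point of \cite{BZ}: an irreducible algebraic subgroup of
$\U(1,n)$ contains $\SO^0(1,n)$, which has few invariant tensors. Ben Ahmed and
Zeghib apply this separately to $d\omega$ and to the Nijenhuis tensor. They then
study the identity component of $H$ and treat three cases by different methods.
For the quaternionic analogues, Cort\'es and Meinke \cite{CM1,CM2} dispose of
all invariant $3$-tensors at once. They then go through a list of isotropy
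algebras to show that the universal cover is symmetric.

Here we apply the starting point to the space of $1$-jets at $p$ of the Killing
fields of $G$. One average over a finite group shows that $G$ contains all
infinitesimal transvections. This gives integrability, the K\"ahler condition,
local symmetry and completeness together, and $H$ never has to be determined. The
curvature tensor then lies on one of two lines, which identifies the model.

\subsubsection{Theorem \ref{nonproper}}
As in \cite{BZ}, we reduce to Theorem \ref{irreducible}, and the difficult case
is that of an invariant lightlike line. There it is excluded by taking limits of
graphs of isometries, proving that the resulting lightlike geodesic hypersurfaces
form a foliation, and classifying the simple groups acting on surfaces. We
replace this by linear algebra on one $2$-plane in the Lie algebra of $G$
(\S\ref{lightlike}). In the other case, a dimension count replaces the
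integration of invariant distributions (\S\ref{reductive}).

\subsubsection{Borrowed ideas}
Fact \ref{three} is a finite version of the sign argument of
\cite[Lemma 3.1]{CM1}, and the first half of Fact \ref{two} is in \cite{BZ}. The
results of \S\ref{subgroups} are known \cite{CG,DL,BZ}. Our proof of them combines
the unitary trick, a classical route to the Karpelevich-Mostow theorem (see
\cite{DO}), with the usual computation of Lie triple systems in complex
hyperbolic space. The description of Killing fields by their $1$-jets is
Kostant's \cite{Kos}. Fact \ref{kowalsky} is Kowalsky's argument \cite{Kow}.
Facts \ref{nohyperbolic} and \ref{codimension} correspond to steps of \cite{BZ},
and Witte \cite{Wit} used the Jacobson-Morozov theorem in a related way for
Lorentz metrics.

\section{Some preparatory facts}

Let $V$ be a Hermite-Lorentz vector space of dimension $n+1\geq4$. Its form
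$\langle\,,\rangle$ is linear in the first variable, $g$ is the real part of this
form, and $J$ is multiplication by $i$. A real subspace is {\bf isotropic} if $g$
vanishes identically on it. Its real dimension is then at most $2$. In particular
a non-zero isotropic complex subspace is a line, called a {\bf lightlike line}.

A {\bf real form} $W_0$ of a Hermite-Lorentz subspace $W\subset V$ is the real
span of an orthonormal basis of $W$. Any two are equivalent under $\U(W)$.
Extending endomorphisms $\C$-linearly, and by zero on $W^\perp$, we have
$\so(W_0)\subset\su(W)\subset\fu(V)$.

\subsection{Invariant tensors}

\begin{fact}\label{three}
Let $D$ be the group of diagonal matrices with entries $\pm1$ and determinant
$1$, in an orthonormal basis $e_0,\dots,e_n$ of $V$. Every $D$-invariant real
trilinear form on $V$ is zero.
\end{fact}

\begin{proof}
Given indices $a,b,c$, some element of $D$ equals $-1$ on $e_a,e_b,e_c$, since a
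further index is available to adjust the determinant. So the form vanishes on
$\C e_a\times\C e_b\times\C e_c$.
\end{proof}

\begin{fact}\label{two}
If $\dim_\C W\geq3$, the $\so(W_0)$-invariant real alternating $2$-forms on $W$
are the multiples of $\omega$. If $\dim_\C W=2$, the $\su(W)$-invariant ones form
a space of dimension $3$.
\end{fact}

\begin{proof}
As a real module, $W=F\otimes\R^2$ with trivial action on $\R^2$. In the first
case $F=W_0$. In the second, $\su(1,1)$ is conjugate to $\fsl_2(\R)$ under
$\GL_2(\C)$, and $F$ is the standard module of $\fsl_2(\R)$. In both cases $F$ is
absolutely irreducible, and has a unique invariant bilinear form $\phi$ up to
scale. The invariant bilinear forms on $W$ are therefore the $\phi\otimes\psi$,
with $\psi$ any bilinear form on $\R^2$. In the first case $\phi$ is symmetric,
so $\psi$ must be alternating. In the second $\phi$ is alternating, so $\psi$
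must be symmetric.
\end{proof}

Let $\s$ be $\su(V)$ or $\so(V_0)$. Denote by $\mathcal R(\s)$ the space of
$\s$-invariant alternating real bilinear maps $R:V\times V\to\s\oplus\R J$
satisfying the first Bianchi identity. As usual, this identity implies the pair
symmetry $g(R(u,v)x,y)=g(R(x,y)u,v)$.

\begin{fact}\label{curvature}
$\dim\mathcal R(\s)\leq1$.
\end{fact}

\begin{proof}
Let $\s=\su(V)$. Since $\SU(V)$ is transitive on the vectors with $g(u,u)=1$, the
quartic polynomial $g(R(u,Ju)Ju,u)$ is a multiple of $g(u,u)^2$. A K\"ahler
curvature tensor is determined by this polynomial \cite[Ch.~IX, Prop.~7.1]{KN};
this is a polarization identity, valid in any signature.

Let $\s=\so(V_0)$. By Fact \ref{two}, the component of $R$ along $J$ is a multiple
of $\omega$. It suffices to show that $R=0$ when this component vanishes. In that
case every $R(u,v)$ preserves $V_0$ and $JV_0$. For $x,y,z\in V_0$ we get
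\[
R(x,y)Jz=-R(y,Jz)x-R(Jz,x)y\in JV_0\cap V_0=0,
\]
so $R(x,y)=0$. By pair symmetry, $g(R(u,v)x,y)=0$ for all $u,v\in V$ and
$x,y\in V_0$. As $R(u,v)\in\so(V_0)$, this means $R(u,v)=0$.
\end{proof}

\subsection{Nilpotent elements}

\begin{fact}\label{nilpotent}
Let $N\in\fu(V)$ be non-zero and nilpotent, and let it preserve a lightlike line
$\ell=\C e$.
\begin{enumerate}
\item $NV\subset\ell^\perp$, $N\ell^\perp\subset\ell$ and $N\ell=0$.
\item $\ker N\cap\im N=\ell$ and $\ker N+\im N=\ell^\perp$.
\item If $N^2v=0$ for some $v\notin\ell^\perp$, then $N^2=0$ and $N$ is a real
multiple of $x\mapsto i\langle x,e\rangle e$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) $N$ induces zero on the lines $\ell$ and $V/\ell^\perp$. It does so on
$\ell^\perp/\ell$ too, where it is skew for a definite form.

(2) As $\ker N=(\im N)^\perp$, the non-zero space $\ker N\cap\im N$ is isotropic
and orthogonal to $\ell\subset\ker N$. Its sum with $\ell$ is isotropic, so it
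equals $\ell$. Taking orthogonals gives the second equality.

(3) $N^2$ vanishes on $\ell^\perp\oplus\C v=V$. By (2), $\im N=\ell$ and
$\ker N=\ell^\perp$. So $Nx=c\langle x,e\rangle e$, and $c$ is imaginary because
$N$ is skew.
\end{proof}

\section{Subgroups of $\U(1,n)$}\label{subgroups}

\begin{proposition}\label{semisimple}
Let $\s\subset\fu(V)$ be a non-zero semi-simple subalgebra without compact
factors. There is a Hermite-Lorentz subspace $W$ such that either $\s=\su(W)$ and
$\dim_\C W\geq2$, or $\s=\so(W_0)$ for a real form $W_0$ and $\dim_\C W\geq3$. In
particular $W=\s V$, and $\s$ is irreducible on $W$.
\end{proposition}

\begin{proof}
Let $\s=\fk\oplus\p$ be a Cartan decomposition. As there is no compact factor,
$\p$ generates $\s$. The compact semi-simple algebra $\fk\oplus i\p\subset\gl(V)$
preserves a positive definite Hermitian form $(\,,)$. Write
$\langle x,y\rangle=(Qx,y)$. Then $Q$ is self-adjoint and anticommutes with $\p$.
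It has one negative eigenline $\C e$, where we take $\langle e,e\rangle=-1$, and
its positive eigenspaces add up to $e^\perp$. So $\p$ maps $\C e$ into $e^\perp$
and $e^\perp$ into $\C e$. Therefore $\p=\{A_u: u\in E\}$ for a real subspace
$E\subset e^\perp$, where
\[
A_ue=u,\qquad A_ux=\langle x,u\rangle e\quad(x\in e^\perp).
\]
For $u,v\in E$ with $\langle u,v\rangle=\alpha+i\beta$, a direct computation gives
\[
[[A_u,A_v],A_u]\,e=(\alpha+3i\beta)u-\langle u,u\rangle v .
\]
This vector lies in $E$, and hence $i\beta u\in E$.

If $\langle\,,\rangle$ is real on $E$, then $W_0=\R e\oplus E$ is a real form of
its complex span $W$, and $\p$ generates $\so(W_0)$. Semi-simplicity forces
$\dim_\C W\geq3$. Otherwise $iu\in E$ for all $u$ outside a proper subspace of
$E$, hence for all $u\in E$. Then $E$ is complex, and $\p$ generates
$\su(\C e\oplus E)$.
\end{proof}

A linear Lie algebra acting completely reducibly is the direct sum of a
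semi-simple ideal and of its center, and the center consists of semi-simple
endomorphisms \cite[\S6.5]{Bou}. For such an $\fl\subset\fu(V)$ we write
\begin{equation}\label{split}
\fl=\s\oplus\fk_0\oplus\fa,
\end{equation}
where $\s$ and $\fk_0$ are the sums of the non-compact and of the compact simple
ideals, and $\fa$ is the center.

\begin{corollary}\label{algebraic}
The Lie algebra $\fl$ of an irreducible real algebraic subgroup $L\subset\U(V)$
satisfies $\s\subset\fl\subset\s\oplus\R J$, where $\s$ is $\su(V)$ or $\so(V_0)$
for a real form $V_0$.
\end{corollary}

\begin{proof}
The sum of the irreducible $\fl$-submodules of $V$ is $L$-invariant, so it is $V$
and \eqref{split} applies.

Suppose $\s=0$. Let $U$ be the sum of the weight spaces of $\fa$ whose weights
have non-zero real part, and choose $A\in\fa$ on which none of these real parts
vanishes. Eigenvectors of $A$ with eigenvalues $\lambda,\mu$ are orthogonal unless
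$\lambda+\bar\mu=0$. Sorting them by the sign of the real part writes $U$ as a sum
of two isotropic subspaces, so $\dim_\C U\leq2$. As $U$ is $L$-invariant, $U=0$.
Thus the identity component of $L$ is bounded, and $L$, having finitely many
components, is compact. It then preserves a definite Hermitian form, which is
proportional to $\langle\,,\rangle$ by Schur's lemma. This is absurd.

So Proposition \ref{semisimple} applies to $\s$. The space $W=\s V$ is
$L$-invariant, hence equal to $V$, and $\fk_0\oplus\fa\subset\R J$ by Schur's
lemma.
\end{proof}

\section{Proof of Theorem \ref{irreducible}}

Put $V=T_pM$. Elements of the Lie algebra $\g$ of $G$ are viewed as complete
Killing fields on $M$.

\subsection{Transvections}

\begin{proposition}\label{transvections}
For every $v\in V$ there is $\xi_v\in\g$ with $\xi_v(p)=v$ and
$(\nabla\xi_v)_p=0$.
\end{proposition}

\begin{proof}
Consider the real vector space
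\[
\mathcal K=\{(\xi(p),(\nabla\xi)_p):\xi\in\g\}\subset V\oplus\End_\R(V).
\]
The group $\U(V)$ acts on the right-hand side by $a(v,A)=(av,aAa^{-1})$. The
stabilizer of $\mathcal K$ is real algebraic. It contains $\rho(H)$, because $H$
preserves $\g$ and $\nabla$. By Corollary \ref{algebraic} it contains some
$\SO^0(V_0)$, hence the Zariski closure $\SO(V_0)$ of that group, hence a finite
group $D$ as in Fact \ref{three}.

By transitivity $\mathcal K$ projects onto $V$, so it contains the graph of an
$\R$-linear map $T:V\to\End_\R(V)$. The maps whose graph lies in $\mathcal K$ form
a $D$-invariant affine space. Averaging over $D$, we may thus take $T$ to be
$D$-equivariant. The trilinear form $g(T(u)v,w)$ is then $D$-invariant, so $T=0$
by Fact \ref{three}. Therefore $V\oplus0\subset\mathcal K$.
\end{proof}

\subsubsection*{K\"ahler property and local symmetry}
For any tensor field $\tau$, the difference $\nabla_\xi\tau-\mathcal L_\xi\tau$ is
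the action of the endomorphism $\nabla\xi$ on $\tau$. If $\tau$ is $G$-invariant,
taking $\xi=\xi_v$ gives $\nabla_v\tau=0$ for all $v\in V$, and so $\nabla\tau=0$
by homogeneity. In particular $\nabla J=0$ and $\nabla R=0$, where $R$ is the
curvature tensor.

\subsubsection*{Completeness}
For $\xi=\xi_v$, the field $\nabla_\xi\xi$ is invariant under the flow of $\xi$
and vanishes at $p$. So the orbit of $p$ is a geodesic with initial velocity $v$,
defined on all of $\R$. By homogeneity, $M$ is complete.

\subsection{Classification}
Apply Corollary \ref{algebraic} to the stabilizer of $R_p$ in $\U(V)$, which
contains $\rho(H)$. Its Lie algebra lies between $\s$ and $\s\oplus\R J$. This Lie
algebra contains every $R_p(u,v)$, since curvature endomorphisms annihilate the
parallel tensors $g$, $J$ and $R$. Thus $R_p\in\mathcal R(\s)$.

Two of the curved models have isotropy algebra $\s\oplus\R J$, after a unitary
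identification of a tangent space with $V$. Their curvature tensors belong to
$\mathcal R(\s)$ and have scalar curvatures of opposite signs (\S\ref{examples}).
By Fact \ref{curvature}, $R_p$ is zero or a positive multiple of one of them.
Hence, for one of the five models $M_0$, suitably rescaled, there is a unitary map
$T_oM_0\to V$ preserving curvature.

We now use Cartan's theorem \cite[Ch.~8, Theorem 17]{ON}: for complete connected
locally symmetric pseudo-Riemannian manifolds $M_0$ and $M$, with $M_0$ simply
connected, a curvature preserving linear isometry $T_oM_0\to T_pM$ is the
derivative of a locally isometric covering $M_0\to M$. In our case the covering is
holomorphic, since both complex structures are parallel.

\subsection{Global symmetry}
Let $\gamma$ be a deck transformation. The lifts of the $\xi_v$ are
$\gamma$-invariant Killing fields with zero covariant derivative at $o$. A Killing
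field is determined by its $1$-jet at a point, so these lifts are the
infinitesimal transvections of $M_0$ at $o$.

\subsubsection*{Curved models}
The transvections generate the simple group $S$, so $\gamma$ commutes with $S$.
Hence, for every $P\in M_0$, the stabilizer of $P$ fixes $\gamma P$. This
stabilizer preserves no non-zero proper subspace other than $P$ and $P^\perp$, and
$\dim P^\perp>\dim P$. So $\gamma P=P$ as subspaces. By connectedness, $\gamma$ is
the identity or, in the last two models, the reversal of orientation of all
planes. The latter map is anti-holomorphic. Thus $\gamma=1$ and $M=M_0$.

\subsubsection*{Flat model}
Here $\gamma$ commutes with all translations, so it is a translation. Thus
$M=V/\Lambda$, which is globally symmetric. Each $h\in H$ lifts to the linear map
$\rho(h)$, which preserves $\Lambda$. Suppose $\Lambda\neq0$. By irreducibility
$\Lambda$ spans $V$ over $\C$. The identity component $G^0$ acts trivially on
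$H_1(M,\Z)=\Lambda$, so $\rho(H\cap G^0)=1$. But $\rho(H)$ is infinite by
Corollary \ref{algebraic}, and so $G/G^0$ is infinite. This proves Theorem
\ref{irreducible}. \qed

\section{Proof of Theorem \ref{nonproper}: preliminaries}

From now on $G$ is as in Theorem \ref{nonproper}, so that $H$ is not compact. Let
$B$ be the Killing form of $\g$ and $\h$ the Lie algebra of $H$. Write
$Y\mapsto\bar Y$ for the projection $\g\to\g/\h=V$. The form
$b(Y,Z)=g(\bar Y,\bar Z)$ on $\g$ is $\Ad(H)$-invariant. For $A\in\h$ we have
$\rho(A)\bar Y=\overline{[A,Y]}$. The map $\rho:\h\to\fu(V)$ is injective, because
the simple algebra $\g$ acts faithfully on $M$ and a Killing field is determined by
its $1$-jet.

Call $X\in\g$ {\bf nilpotent} if $\ad X$ is nilpotent, and {\bf hyperbolic} if
$\ad X$ is diagonalizable over $\R$. For $X$ hyperbolic, let $\g_\lambda$ be the
eigenspaces of $\ad X$, and put $\g_+=\bigoplus_{\lambda>0}\g_\lambda$ and
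$\g_-=\bigoplus_{\lambda<0}\g_\lambda$. These two spaces consist of nilpotent
elements and are dual to each other under $B$.

\begin{fact}\label{grading}
Let $X\neq0$ be hyperbolic.
\begin{enumerate}
\item The centralizer of $\g_+$ in $\g$ lies in the eigenspace of the largest
eigenvalue of $\ad X$.
\item $\dim\g_\pm\geq3$. Consequently, if $b$ vanishes on $\g_+$ (or on $\g_-$),
then this space meets $\h$ non-trivially.
\end{enumerate}
\end{fact}

\begin{proof}
(1) The centralizer is $\ad X$-invariant. Let $Z\in\g_\lambda$ be a non-zero
element of it. By the Poincar\'e-Birkhoff-Witt theorem, the ideal generated by $Z$
is spanned by the iterated brackets of $Z$ with elements of $\g_-\oplus\g_0$. This
ideal is $\g$, so no eigenvalue exceeds $\lambda$.

(2) By (1), $\g_0$ embeds in $\gl(\g_+)$. If $\dim\g_+\leq2$, then
$\dim\g\leq2+4+2=8\leq\dim_\R M$, so $\dim\g=8$. The non-compact simple algebras
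of this dimension are $\fsl_3(\R)$, which is excluded, and $\su(1,2)$, for which
$\dim\g_+=3$. The last assertion follows, since isotropic subspaces of $V$ have
real dimension at most $2$.
\end{proof}

\begin{fact}\label{kowalsky}
$\h$ contains a non-zero nilpotent element.
\end{fact}

\begin{proof}
Take a Cartan decomposition $G=K\exp\p$ and the associated Euclidean norm on $\g$.
The group $K$ is compact, as the center of $G$ is finite. So $H$ contains elements
$h_j=k_j\exp(t_jX_j)$ with $k_j\in K$, $X_j\in\p$ of norm one, and
$t_j\to+\infty$. Passing to a subsequence, $X_j$ tends to a hyperbolic $X\neq0$,
and orthonormal eigenbases of the symmetric operators $\ad X_j$ tend to one of
$\ad X$. Let $Y=\lim Y_j$ and $Z=\lim Z_j$ be members of this basis with negative
eigenvalues. Then $\Ad(h_j)Y_j$ and $\Ad(h_j)Z_j$ tend to $0$, so
\[
b(Y,Z)=\lim b(\Ad(h_j)Y_j,\Ad(h_j)Z_j)=0.
\]
By Fact \ref{grading}(2), $\g_-\cap\h\neq0$.
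\end{proof}

\section{Proof of Theorem \ref{nonproper}: no invariant lightlike line}
\label{reductive}

Assume in this section that $\h$ preserves no lightlike line. For an invariant
complex subspace $U\subset V$, the space $U\cap U^\perp$ is invariant and
isotropic, hence zero. So $\h$ acts completely reducibly, and
$\h=\s\oplus\fk_0\oplus\fa$ as in \eqref{split}. Elements of $\fk_0\oplus\fa$ are
diagonalizable on $V$, so $\s\neq0$ by Fact \ref{kowalsky}. Let $W=\s V$ be given by
Proposition \ref{semisimple}. We show that $W=V$.

Let $\z$ be the centralizer of $\s$ in $\g$, and $\m=[\s,\g]$ its $B$-orthogonal.
Since $\s$ acts completely reducibly on $\g$, we have $\g=\z\oplus\m$, the space
$\z$ projects onto $W^\perp$, and $\m$ projects onto $W$ with kernel $[\s,\h]=\s$.
Moreover $B$ is non-degenerate on $\m$, and $[\z,\m]\subset\m$.

For $Z\in\z$, the formula $\beta_Z(u,v)=B([Z,u],v)$ defines an $\s$-invariant
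alternating form on $\m/\s\cong W$. It vanishes only if $[Z,\m]=0$. The elements of
$\z$ with this property form a proper ideal of $\g$, so $Z\mapsto\beta_Z$ is
injective. Fact \ref{two} now gives
\[
2\dim_\C W^\perp\leq\dim\z\leq
\begin{cases}1&\text{if }\dim_\C W\geq3,\\ 3&\text{if }\dim_\C W=2.\end{cases}
\]
The second case is impossible, as $\dim_\C V\geq4$. In the first, $W=V$.

Thus $\rho(H)$ is irreducible, and Theorem \ref{irreducible} applies with
$\Lambda=0$. If $M$ were $\Mink_{n+1}(\C)$, the constant fields would form an
abelian ideal of $\g$, by Proposition \ref{transvections}. So $M$ is one of the
curved models.

\section{Proof of Theorem \ref{nonproper}: excluding a lightlike line}
\label{lightlike}

It remains to derive a contradiction from the assumption that $\h$ preserves a
lightlike line $\ell$. Fact \ref{nilpotent} then applies to $\rho(N)$, for every
non-zero nilpotent $N\in\h$.

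\subsection{Hyperbolic elements}

\begin{fact}\label{nohyperbolic}
$\h$ contains no non-zero hyperbolic element.
\end{fact}

\begin{proof}
Let $X$ be one. As $\ad X$ is skew for $b$, this form vanishes on $\g_+$ and on
$\g_-$. By Fact \ref{grading}(2), the $\ad X$-invariant space $\h$ contains
eigenvectors $N_+$ and $N_-$ with eigenvalues of opposite signs. Now $\rho(X)$ is
skew and diagonalizable with real eigenvalues. So it acts on $\ell$,
$\ell^\perp/\ell$, $V/\ell^\perp$ by real scalars $a$, $0$, $-a$. On the
endomorphisms which are strictly triangular for this flag, $\ad\rho(X)$ has only
the eigenvalues $a$ and $2a$. Both $\rho(N_\pm)$ are of this kind by Fact
\ref{nilpotent}(1), a contradiction.
\end{proof}

By the Jacobson-Morozov theorem, every non-zero nilpotent $N\in\h$ belongs to a
triple in $\g$ with
\[
[X,N]=2N,\qquad [X,N']=-2N',\qquad [N,N']=X .
\]
In the next two facts, $N$ and its triple are arbitrary, and $\g$ is graded by the
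hyperbolic element $X$.

\begin{fact}\label{codimension}
$\h\cap\g_+$ has codimension at most $1$ in $\g_+$.
\end{fact}

\begin{proof}
In the $\fsl_2$-module of bilinear forms on $\g$, the vector $b$ is killed by $N$.
It is therefore a sum of vectors of non-negative weights. Its component on
$\g_i\times\g_j$ has weight $-(i+j)$, so $b(\g_i,\g_j)=0$ whenever $i+j>0$. Also
\[
b(X,X)=b([N,N'],X)=-b(N',[N,X])=2b(N',N)=0,
\]
since $\bar N=0$. So the image of $\R X\oplus\g_+$ in $V$ is isotropic, and has
dimension at most $2$.

For $Y\in\g_+$, the operator $\ad(X-Y)$ is block triangular, with distinct real
scalars as diagonal blocks. Hence $X-Y$ is hyperbolic, and $X-Y\notin\h$ by Fact
\ref{nohyperbolic}. The image of $\g_+$ thus misses $\bar X$, and has dimension at
most $1$.
\end{proof}

\subsection{A plane in $\g$}
Put
\[
\q=\{Y\in\g:\bar Y\in\ell^\perp\},\qquad \fc=\{C\in\g:B(C,\q)=0\}.
\]
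The space $\fc$ has real dimension $2$, and depends only on $\ell$.

\begin{fact}\label{plane}
$[N,\fc]=0$ and $\fc\subset\g_+$.
\end{fact}

\begin{proof}
By Fact \ref{nilpotent}(2), $\q$ contains the kernel and the image of $\ad N$. Each
of these is the $B$-orthogonal of the other, so
$\fc\subset\ker(\ad N)\cap\im(\ad N)$. This intersection is spanned by highest
weight vectors of non-trivial irreducible $\fsl_2$-submodules, so it lies in
$\g_+$.
\end{proof}

\subsection{The contradiction}
By Facts \ref{kowalsky}, \ref{codimension} and \ref{plane}, the plane $\fc$
consists of nilpotent elements, and $\fc\cap\h\neq0$.

Take now for $N$ any non-zero element of $\fc\cap\h$, with a triple $(N,X,N')$ and
the corresponding grading. We have $2B(N,N')=B(X,X)>0$, so
$\overline{N'}\notin\ell^\perp$ by the definition of $\fc$. On the other hand
$\rho(N)^2\overline{N'}=-2\bar N=0$. By Fact \ref{nilpotent}(3),
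\begin{equation}\label{square}
(\ad N)^2\g\subset\h,
\end{equation}
and $\rho(N)$ lies on a real line which depends only on $\ell$. As $\rho$ is
injective, $\fc\cap\h$ has dimension $1$.

Choose $C\in\fc$ outside $\h$. By Facts \ref{codimension} and \ref{plane},
$\g_+=\R C\oplus(\h\cap\g_+)$. By Fact \ref{plane} again, $C$ commutes with every
nilpotent element of $\h$. So $C$ centralizes $\g_+$. Fact \ref{grading}(1) puts
$C$ in the top eigenspace $\g_k$, and $k\geq2$ since $N\in\g_2$. Then
\eqref{square} gives
\[
C\in\g_k=(\ad N)^k\g_{-k}\subset\h,
\]
contrary to the choice of $C$. This proves Theorem \ref{nonproper}. \qed

\end{document}
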